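\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{theoremn}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\arXiv}[1]{\href{http://arxiv.org/abs/#1}{arXiv:#1}}
\def\bibaut#1{{\sc #1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
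\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Theta divisors and cubic hypersurfaces]{Odd theta characteristics, cubic hypersurfaces and a Torelli theorem for abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At an odd $2$-torsion point, the theta divisor of a general principally polarized abelian variety of dimension $g$ departs from its tangent space by a cubic form in $g-1$ variables. We study the resulting map to the moduli space of cubic hypersurfaces, which goes back to McCrory, Shifrin and Varley. We prove that it is dominant for $g\leq 8$, generically finite onto its image for $g\geq 9$, and birational onto its image for $g\geq 10$. In particular, a general principally polarized abelian variety of dimension at least $10$ is determined by the third order jet of its theta divisor at a single odd $2$-torsion point.
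\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
It is a classical problem to recover a principally polarized abelian variety from local data of its theta divisor. Igusa \cite{Ig} proved that the theta constants, that is the values of the theta function at the even $2$-torsion points, embed the moduli space with level $(4,8)$ structure. Grushevsky and Salvati Manni \cite{GSM} showed that the tangent hyperplanes at the odd $2$-torsion points determine a general abelian variety, after Caporaso and Sernesi \cite{CS} had recovered a general curve from its theta hyperplanes. These results use all the points of a given parity. Sometimes one point is enough: the theta divisor of the intermediate Jacobian of a cubic threefold has a triple point, whose projectivized tangent cone is the threefold itself \cite{Be1}. However, a general theta divisor is smooth.

McCrory, Shifrin and Varley \cite{MSV} observed that a smooth theta divisor also carries cubic hypersurfaces. The second fundamental form vanishes at an odd $2$-torsion point, and the next term is a cubic form in $g-1$ variables, well defined up to a linear change of coordinates. They proved that the invariants of this form give Siegel modular forms, that for a general Jacobian it is a Fermat cubic, and that for $g=4$ its Aronhold invariant gives the Schottky form. Their construction defines a rational map
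$$\gamma_g:\A_g^-\dashrightarrow \CC_{g-1}$$
from the moduli space of principally polarized abelian varieties with an odd theta characteristic to the moduli space of cubic forms in $g-1$ variables. To our knowledge, two basic questions about it have remained open. Does a general cubic come from a theta divisor? Does the cubic determine the abelian variety?

These questions are the subject of this paper. The source and the target of $\gamma_g$ have dimensions $\binom{g+1}{2}$ and $\binom{g-1}{3}$, which are $36$ and $35$ for $g=8$, and $45$ and $56$ for $g=9$. In Theorems \ref{dominant} and \ref{finite} we show that $\gamma_g$ always has maximal rank.

\begin{theoremn}\label{thA}
Let $g\geq 4$.
\begin{itemize}
\item[-] If $g\leq 8$ then $\gamma_g$ is dominant. Thus a general cubic hypersurface of dimension between $1$ and $5$ comes from a theta divisor.
\item[-] If $g\geq 9$ then $\gamma_g$ is generically finite onto its image.
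\end{itemize}
\end{theoremn}

Our main result, proved in Section \ref{secquattro}, is the following generic Torelli theorem.

\begin{theoremn}\label{thB}
If $g\geq 10$ then $\gamma_g$ is birational onto its image. That is, a general principally polarized abelian variety with an odd theta characteristic is determined by the projective equivalence class of its cubic hypersurface in $\P^{g-2}$.
\end{theoremn}

By Theorem \ref{thA} this statement is false for $g\leq 8$. We do not determine the degree in the one remaining case $g=9$. In terms of the modular forms of \cite{MSV}, our results say that for $g\leq 8$ no nonzero invariant gives the zero form, and that for $g\geq 10$ the quotients of the forms attached to invariants of equal degree generate the function field of $\A_g^-$.

The proof of Theorem \ref{thA} rests on a product formula for the leading term of $\gamma_g$ along a deep boundary stratum. For Theorem \ref{thB} we use a boundary divisor $D$, which $\gamma_g$ contracts into the locus of cyclic cubics. We find the Kummer varieties parametrized by $D$ among the normal directions to this locus. Since $D$ is not uniruled, no exceptional divisor can have the same image as $D$ after blowing up. This allows us to compute the degree of $\gamma_g$ without resolving its indeterminacies.

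\subsection*{Plan of the paper}
Section \ref{secuno} collects what we need on theta divisors, cubic forms and valuations. In Section \ref{secdue} we prove the product formula and Theorem \ref{thA}. In Section \ref{sectre} we describe the cubic form along the two boundary divisors of torus rank one, and along the hypersurfaces of $\A_g^-$. In Section \ref{secquattro} we recover the Kummer varieties and prove Theorem \ref{thB}.

\section{Notation and Preliminaries}\label{secuno}
We work over $\C$, and refer to \cite{BL} for abelian varieties and theta functions.

\subsection{The cubic form of a theta divisor}
Let $g\geq 4$. We denote by $\A_g^-$ the moduli space of pairs $(A,\Theta)$, where $A$ is an abelian variety of dimension $g$ and $\Theta$ is a symmetric principal theta divisor with odd multiplicity at the origin. We have $\A_g^-=\HH_g/\Gamma_g^-$, where $\Gamma_g^-\subset Sp_{2g}(\Z)$ is the stabilizer of the odd characteristic
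$\frac12\left[\begin{smallmatrix}1&0&\cdots&0\\ 1&0&\cdots&0\end{smallmatrix}\right]$.

Let $\theta=\ell+m+\cdots$ be an odd theta function defining $\Theta$, with $\ell$ linear and $m$ cubic. The locus $\{\ell=0\}$ has codimension at least two in $\A_g^-$, since at a general point of each component of the Andreotti--Mayer divisor the theta divisor has only double points \cite{De}. If $\ell\neq 0$ we set
$$W=\Ker(\ell),\qquad c=m_{|W}.$$
Multiplying $\theta$ by the exponential of a quadratic form does not change $c$. If $\Theta$ is given near the origin by $z_0=f(z_1,\dots,z_{g-1})$ in linear coordinates, then $c$ is proportional to the cubic term of $f$.

\begin{Example}\label{jac}
(See \cite{MSV}.) Let $\kappa=\OO_C(p_1+\dots+p_{g-1})$ be a theta characteristic on a smooth curve $C$, with $h^0(\kappa)=1$ and the $p_j$ distinct. Near the origin the corresponding theta divisor of the Jacobian is parametrized by $\sum_j\int_{p_j}^{t_j}$, where $t_j$ is a local coordinate at $p_j$. The tangent vectors to $C$ at the $p_j$ form a basis of $W$, and $\ell$ is the differential with divisor $2\sum p_j$. Hence, in this basis, $c=\sum\alpha_jy_j^3$ with all $\alpha_j\neq 0$.
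\end{Example}

\begin{Theorem}[\cite{MSV}]\label{schottky}
On $\{\ell\neq0\}\subset\A_4^-$, the quartic Aronhold invariant $S(c)$ vanishes exactly along the closure of the locus of Jacobians.
\end{Theorem}

This locus is irreducible, as the moduli space of odd spin curves is irreducible.

\subsection{Cubic forms}\label{cubics}
Let $\CC_n=\P(\Sym^3\C^n)/\!/SL_n$. Smooth cubics are stable. For a cubic form $c$ we denote by $R(c)=\bigoplus R_k(c)$ its Jacobian ring, and by $\Aut(c)$ its stabilizer in $GL_n$.

Let $c_0$ be smooth, and identify $R_3(c_0)$ with an $\Aut(c_0)$-invariant complement of the tangent space to the orbit $GL_n\cdot c_0$. Every $c$ near $c_0$ is carried by a unique transformation near the identity to a nearby form $c_0+\nu(c)$, with $\nu(c)\in R_3(c_0)$. We call it the \textit{normal form} of $c$. The map $\nu$ is holomorphic, and its differential at $c_0$ is the projection onto $R_3(c_0)$. By the slice theorem \cite{Lu}, the map $R_3(c_0)/\Aut(c_0)\dashrightarrow\CC_n$ is a local analytic isomorphism at the origin, and for small $\rho\in R_3(c_0)$ the group $\Aut(c_0+\rho)$ is the stabilizer of $\rho$ in $\Aut(c_0)$. Near the Fermat cubic the normal forms are
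\begin{equation}\label{normal}
\sum_i y_i^3+\sum_{i<j<k}a_{ijk}y_iy_jy_k.
\end{equation}

If $c(y)$ is semistable then so is $c(y)+x^3$. Indeed, by \cite{KN} a nonzero form has closed $SL_n$-orbit if and only if, in some coordinates, its first partial derivatives are orthogonal and of equal norm. Replacing $c$ by such a form in the closure of its orbit, the same property holds for $c+\lambda x^3$ with a suitable $\lambda\neq 0$.

\begin{Definition}
A cubic form $c$ is \textit{special} if $\rk(\partial_Uc)\leq 1$ for some vector $U\neq 0$.
\end{Definition}

This is a closed condition, and it is satisfied by the \textit{cyclic} cubics $c(y)+x^3$.

\begin{Lemma}\label{special}
\begin{enumerate}
\item If the $a_{ijk}$ are small and the form (\ref{normal}) is special, then there is an index $i$ such that all the coefficients $a_{ijk}$ involving $i$ vanish.
\end{enumerate}
Now consider a sequence of special forms
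$$F_r=c_r(y)+x^3+s_r^2\,x\,q_r(y)+O(s_r^3),$$
where $c_r\to c$, $q_r\to q$ and $0\neq s_r\to 0$.
\begin{enumerate}
\item[(2)] If $c$ is not special then $q=0$ in $R_2(c)$.
\item[(3)] If $c=y_1^3+y_2^3+y_3^3$ then the coefficient in $q$ of some $y_iy_j$, $i\neq j$, vanishes.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Up to a scalar, $U$ is close to a coordinate vector, say $U=\partial_1+\sum_{j>1}v_j\partial_j$ with $v$ small. Then
$$\partial_Uc=3y_1^2+3\sum_{j>1} v_jy_j^2+\sum_{1<j<k} a_{1jk}y_jy_k+O(|a||v|).$$
This quadric has rank one, so the Schur complement of the coefficient of $y_1^2$ is zero. Thus the two sums are $O(|a||v|)$, which forces $v=0$ and $a_{1jk}=0$.

(2) The only direction in which $c+x^3$ has a derivative of rank at most one is $\partial_x$. So we may take $U_r=\partial_x+v_r$, where $v_r\to 0$ is a vector in the $y$ variables. The same argument gives
$$\partial_{v_r}c_r+s_r^2q_r=O(|s_r|^3+|s_r|^2|v_r|).$$
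The map $v\mapsto\partial_vc$ is injective, hence $v_r=O(s_r^2)$. Dividing by $s_r^2$ and passing to the limit along a subsequence, we see that $q$ is a derivative of $c$.

(3) We may assume that $c_r$ is in normal form. Then $\nu(c_r+x^3)$ does not involve $x$, and the coefficient of $xy_iy_j$ in $\nu(F_r)$ is $s_r^2(q_{ij}+o(1))$, where $q_{ij}$ is the coefficient of $y_iy_j$ in $q$. By (1), one of these three coefficients is zero for infinitely many $r$.
\end{proof}

\subsection{The boundary}\label{boundary}
The boundary divisors of torus rank one of $\A_g^-$, see \cite{Mu}, correspond to the $\Gamma_g^-$-orbits of primitive vectors of $\Z^{2g}$. The principal congruence subgroup of level $2$ is transitive on the primitive vectors with given reduction modulo $2$. Hence, by Witt's theorem, there are two such divisors $D$ and $D'$, distinguished by the value on the vector of the quadratic form attached to the characteristic.

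Write the period matrix as $\left(\begin{smallmatrix}\tau'&b\\ b^t&\tau_{gg}\end{smallmatrix}\right)$ and set $u=e^{\pi i\tau_{gg}}$. For the characteristic fixed above, after rescaling the last variable, the theta function is
\begin{equation}\label{FJ}
\sum_{k\in\Z}u^{k^2}e^{kt}\theta(z+kb),\qquad (z,t)\in\C^{g-1}\times\C,
\end{equation}
where $\theta$ is the odd theta function of the pair $(B,\Xi)\in\A_{g-1}^-$ with period matrix $\tau'$. The functions $(u,\tau',b)$ are local coordinates at a general point of $D=\{u=0\}$, and $D$ is birational to the universal Kummer variety
$$\KK_{g-1}=\{(B,\Xi,\pm b)\: |\: (B,\Xi)\in\A_{g-1}^-,\ b\in B\}.$$
To describe $D'$ we use instead the odd characteristic supported in the last coordinate. Up to a factor, the theta function tends for $u\to0$ to
\begin{equation}\label{FJ2}
e^{t/2}\theta_0(z+b/2)-e^{-t/2}\theta_0(z-b/2),
\end{equation}
where $\theta_0$ is the Riemann theta function of $\tau'$.

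\subsection{Valuations}
A valuation of a function field over $\C$ is \textit{divisorial} if it is defined by a prime divisor on some normal model. We call it \textit{uniruled} if this divisor is uniruled. Let $K\subset L$ be a finite extension of function fields. Restrictions and extensions of divisorial valuations are divisorial, and for a divisorial valuation $\fw$ of $K$ we have
\begin{equation}\label{ef}
[L:K]=\sum_{\fv|\fw}e(\fv/\fw)f(\fv/\fw),
\end{equation}
where $e$ is the ramification index and $f$ the residue degree. If $\fw$ is not uniruled then none of its extensions is. We will combine this with a lemma of Abhyankar \cite[Theorem VI.1.2]{Ko}: \textit{a divisorial valuation whose center on a smooth projective model has codimension at least two is uniruled}. This way of excluding exceptional divisors comes from Matsusaka and Mumford \cite{MM}.

\begin{Lemma}\label{nonuni}
A divisorial valuation of $\C(\A_g^-)$ which is not uniruled is defined by $D$, by $D'$, or by a hypersurface of $\A_g^-$.
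\end{Lemma}
\begin{proof}
Extend the valuation to the moduli space with full level $6$ structure. By Abhyankar's lemma the extension is defined by a divisor on a smooth projective toroidal compactification \cite{AMRT}. A boundary divisor of torus rank $r\geq 2$ is dominated by a torus bundle with fibers of dimension $\binom{r+1}{2}-1>0$, through a generically finite map, and so it is uniruled.
\end{proof}

\section{The rank of the cubic map}\label{secdue}
In this section $n=g-1$, and we let $A$ degenerate to an extension of an elliptic curve by a torus of dimension $n$.

\subsection{A product formula}
Let $\vartheta(z)$ be the odd theta function of the elliptic curve $E=\C/(\Z+\tau\Z)$, normalized by $\vartheta'(0)=1$. The function
$$\Sigma(x,y,z)=\vartheta(x+y+z)\vartheta(x+y-z)\vartheta(x-y+z)\vartheta(-x+y+z)$$
is symmetric, and even in each variable. To each edge $ij$ of the complete graph on $\{0,\dots,n\}$ we attach two variables $w_{ij}\in\C$ and $r_{ij}\in\C^*$, and to each triangle the functions
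\begin{equation}\label{T}
\Sigma_{ijk}=\Sigma(w_{ij},w_{ik},w_{jk}),\qquad T_{ijk}=r_{ij}r_{ik}r_{jk}\Sigma_{ijk}.
\end{equation}
We index the period matrix by $0,\dots,n$, and for $i,j\geq 1$ we set $\tau=\tau_{00}$, $b_i=\tau_{0i}$, $u_i=e^{\pi \sqrt{-1}\tau_{ii}}$ and $\zeta_{ij}=e^{2\pi \sqrt{-1}\tau_{ij}}$. Up to a factor and a rescaling of $z=(z_1,\dots,z_n)$, the theta function is
\begin{equation}\label{deep}
\sum_{m\in\Z^n}\prod_iu_i^{m_i^2}\prod_{i<j}\zeta_{ij}^{m_im_j}\,e^{m\cdot z}\,\vartheta(z_0+m\cdot b).
\end{equation}
We make the substitution
\begin{equation}\label{subst}
b_i=2w_{0i},\qquad u_i=\frac{\eps s_i^3}{\vartheta(b_i)},\qquad
\zeta_{ij}=\frac{\vartheta(w_{ij}+w_{0i}-w_{0j})\,\vartheta(w_{ij}-w_{0i}+w_{0j})}{\vartheta(w_{ij}+w_{0i}+w_{0j})\,\vartheta(w_{ij}-w_{0i}-w_{0j})},
\end{equation}
where $s_i$, $\vartheta(b_i)$ and $\Sigma_{0ij}$ are nonzero and $\eps$ is small. The next formula plays the role that Poincar\'e's asymptotic period relations play near the diagonal period matrices, for instance in \cite{FGSM}.

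\begin{Proposition}\label{product}
For small $\eps\neq0$, the cubic form of (\ref{deep}) is equivalent to a form (\ref{normal}) whose coefficients are holomorphic in $(\eps,\tau,w,s)$, also at $\eps=0$, and satisfy
$$a_{ijk}=-6\,\eps^2\,\big(s_i\vartheta(b_i)\,s_j\vartheta(b_j)\,s_k\vartheta(b_k)\big)^2\,\frac{\Sigma_{ijk}}{\Sigma_{0ij}\Sigma_{0ik}\Sigma_{0jk}}+O(\eps^3).$$
\end{Proposition}
\begin{proof}
Near the origin the zero locus of (\ref{deep}) is a graph $z_0=f(z)$, where
$$f=-2\sum_i u_i\vartheta(b_i)\sinh z_i+O(|u|^2).$$
Let $f_3$ be the cubic term of $f$. For $u_i=0$ the function $f$ does not depend on $z_i$. So the coefficient of any monomial of $f_3$ containing $z_i$ is divisible by $u_i$. Setting $y_i=s_iz_i$ we get
$$-\frac{3f_3}{\eps}=\sum_i(1+O(\eps))y_i^3+\eps\sum_{i\neq j}(\beta_{ij}+O(\eps))y_i^2y_j+\eps^2\sum_{i<j<k}(\delta_{ijk}+O(\eps))y_iy_jy_k.$$
Completing the cubes, we find that the normal form has
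$$a_{ijk}=\eps^2\Big(\delta_{ijk}-\frac23(\beta_{ij}\beta_{ik}+\beta_{ji}\beta_{jk}+\beta_{ki}\beta_{kj})\Big)+O(\eps^3)=\eps^2(s_is_js_k)^2P_{ijk}+O(\eps^3).$$
Here $\beta_{ij}$ and $\delta_{ijk}$ come from the coefficients of $u_iu_j$ and $u_iu_ju_k$ in $f$. Hence $P_{ijk}$ depends only on $\tau,b_i,b_j,b_k,\zeta_{ij},\zeta_{ik},\zeta_{jk}$, by a formula independent of $n$, and we may assume $n=3$. Moreover $P=P_{123}$ is a Laurent polynomial in the $\zeta_{ij}$ with exponents in $\{-1,0,1\}$. The monomial $\zeta_{12}\zeta_{13}\zeta_{23}$ comes only from $m=\pm(1,1,1)$, which contributes
$$-2u_1u_2u_3\,\zeta_{12}\zeta_{13}\zeta_{23}\,\vartheta(b_1+b_2+b_3)\sinh(z_1+z_2+z_3)$$
to $f$. So its coefficient in $P$ is
\begin{equation}\label{coef}
\frac{6\,\vartheta(b_1+b_2+b_3)}{\vartheta(b_1)\vartheta(b_2)\vartheta(b_3)}.
\end{equation}

We claim that $P=0$ if $w_{ij}=p_i-p_j$ for $1\leq i<j\leq 3$, with $p_1,p_2,p_3$ general. Each monomial of the Aronhold invariant has weight $4$ in $z_i$, so $S(f_3)$ is divisible by $u_i^2$. Since the invariant of (\ref{normal}) is a nonzero constant times $a_{123}+O(a_{123}^2)$, up to a nonzero constant we have
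\begin{equation}\label{aron}
S(f_3)=\prod_i\big(u_i\vartheta(b_i)\big)^2\cdot\big(P+O(|u|)\big).
\end{equation}
Consider the stable curve of genus $4$ obtained from $E$ by identifying $p_i+w_{0i}$ with $p_i-w_{0i}$, for $i=1,2,3$. Its normalized differentials are $dx$ and
$$\frac{1}{2\pi\sqrt{-1}}\,d\log\frac{\vartheta(x-p_j-w_{0j})}{\vartheta(x-p_j+w_{0j})},\qquad j=1,2,3.$$
Along a smoothing the $u_i$ tend to $0$, and the other periods tend to those of these differentials \cite[Chapter III]{Fa}. Thus $b_i$ and $\zeta_{ij}$ tend to the values (\ref{subst}). As $S$ vanishes on Jacobians, the claim follows from (\ref{aron}).

The product of the numerator and the denominator of $\zeta_{ij}$ is $-\Sigma_{0ij}$. Therefore $P\,\Sigma_{012}\Sigma_{013}\Sigma_{023}$ is an entire function of $(w_{12},w_{13},w_{23})$, even in each variable, with the same factors of automorphy as $\Sigma_{123}$. By the claim it vanishes on the divisor of $\Sigma_{123}$, which is reduced. So it equals $\lambda\Sigma_{123}$, with $\lambda$ independent of these three variables. At $w_{ij}=w_{0i}+w_{0j}$ the denominator of $\zeta_{ij}$ vanishes and the numerator is $\vartheta(b_i)\vartheta(b_j)$. Using (\ref{coef}) we obtain
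$$-6\,\vartheta(b_1+b_2+b_3)\prod_i\vartheta(b_i)^3=\lambda\,\vartheta(b_1+b_2+b_3)\prod_i\vartheta(b_i),$$
that is $\lambda=-6\prod_i\vartheta(b_i)^2$.
\end{proof}

In particular the general cubic form is smooth, and $\gamma_g$ is defined.

\begin{Corollary}\label{general}
For $g\geq 5$, the cubic form of a general point of $\A_g^-$ is smooth, is not special, and has only scalar automorphisms.
\end{Corollary}
\begin{proof}
For general parameters and small $\eps\neq0$, the numbers $a_{ijk}^3$ are nonzero and pairwise distinct. So the form is not special, by Lemma \ref{special}(1). An automorphism is of the form $y_i\mapsto\omega_iy_{\sigma(i)}$ with $\omega_i^3=1$. The permutation $\sigma$ fixes all triples and $n\geq4$, so $\sigma$ is trivial. Then $\omega_i\omega_j\omega_k=1$ for all triples, and the $\omega_i$ are equal.
\end{proof}

Let $T$ be the map $(\tau,w,r)\mapsto (T_{ijk})$ defined by (\ref{T}). It has $g(g-1)+1$ variables and $\binom g3$ components. Write $r_{0i}=1/(s_i\vartheta(b_i))$, and use $T_{0ij}$ as a coordinate in place of $r_{ij}$. For $i,j,k\geq 1$, Proposition \ref{product} says that
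$$\lim_{\eps\to0}\eps^{-2}a_{ijk}=-\frac{6\,T_{ijk}}{T_{0ij}T_{0ik}T_{0jk}}.$$
The rank of a differential is lower semicontinuous, and the normal forms map to $\CC_n$ with finite fibers near the Fermat cubic. So, at a general point,
\begin{equation}\label{rank}
\dim\gamma_g(\A_g^-)\geq \rk(dT)-\binom{g-1}{2}.
\end{equation}

\subsection{The case $g\leq 8$}
We bound the rank of $dT$ by a tropical argument, of the kind used by Draisma for secant varieties \cite{Dr}.

\begin{Lemma}\label{eight}
Let $g=8$. The $56\times56$ matrix of the derivatives of the $\log T_{ijk}$ with respect to the $\log r_{e}$ and the $w_e$, where $e$ runs over the edges, is invertible for general $(\tau,w)$.
\end{Lemma}
\begin{proof}
Rename the vertices $x_1,x_2,x_3,x_*,y_1,y_2,y_3,y_*$, with numerical indices in $\Z/3\Z$. Give weight $\mu_e=1$ to the edges joining two $x$'s, and weight $-1$ to those joining two $y$'s. Give weight $2$ to the three edges $x_{i+1}y_i$, weight $-2$ to the three edges $x_iy_{i+1}$, and weight $0$ to the others. The sum of the weights on a triangle is odd. Let $I^+$ and $I^-$ be the sets of triangles where it is positive and negative. Exchanging the letters $x$ and $y$ changes the sign of $\mu$, and so exchanges $I^+$ and $I^-$. The set $I^+$ consists of
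\begin{itemize}
\item[(a)] the ten triangles in $\{x_1,x_2,x_3,x_*,y_*\}$,
\item[(b)] the twelve triangles $y_ix_ix_{i+1}$, $y_ix_ix_*$, $y_ix_{i+1}x_*$, $y_ix_{i+1}x_{i-1}$,
\item[(c)] the six triangles $x_{i+1}y_iy_{i+1}$, $x_{i+1}y_iy_*$.
\end{itemize}
Let $\alpha$ be a function on the edges whose sum on each triangle of $I^+$ is zero. In a tetrahedron all of whose faces have sum zero, opposite edges have the same value. So by (a) the function $\alpha$ is constant, hence zero, on the edges joining the five vertices in (a). By (b) it vanishes on $y_ix_i$, $y_ix_{i+1}$, $y_ix_*$, and then on $y_ix_{i-1}$. By (c) it vanishes everywhere. The same conclusion holds for $I^-$.

Now take $w_e=(\frac13+\frac{\mu_e}{100})\tau$ and let $\tau\to \sqrt{-1}\,\infty$. For real $x\notin\Z$, the value $(\vartheta'/\vartheta)(x\tau)$ tends to $-\pi\sqrt{-1}\,(2\lfloor x\rfloor+1)$. Hence, if $e$ is an edge of a triangle $\Delta$, the derivative $\partial\log\Sigma_\Delta/\partial w_e$ tends to $-4\pi\sqrt{-1}$ for $\Delta\in I^+$, and to $-2\pi\sqrt{-1}$ for $\Delta\in I^-$. Let $(\alpha,\beta)$ be in the kernel of the limit matrix. By the previous paragraph $\alpha-4\pi\sqrt{-1}\beta=0$ and $\alpha-2\pi\sqrt{-1}\beta=0$. So the limit matrix is invertible.
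\end{proof}

\begin{Theorem}\label{dominant}
If $4\leq g\leq 8$ then $\gamma_g$ is dominant.
\end{Theorem}
\begin{proof}
The functions $T_{ijk}$ on $g$ vertices are among those on $8$ vertices, whose differentials are independent by Lemma \ref{eight}. By (\ref{rank}) the image of $\gamma_g$ has dimension at least $\binom g3-\binom{g-1}2=\binom{g-1}3=\dim\CC_{g-1}$.
\end{proof}

\subsection{The case $g\geq 9$}
\begin{Theorem}\label{finite}
If $g\geq 9$ then $\gamma_g$ is generically finite onto its image.
\end{Theorem}
\begin{proof}
We have $g(g-1)+1-\binom{g-1}2=\binom{g+1}{2}$. By (\ref{rank}) it suffices to show that $dT$ is injective at a general point. Assume that it is not. Every edge lies in a set of $8$ vertices, so by Lemma \ref{eight} the kernel is spanned by a vector field
$$\xi=\partial_\tau+\sum_e\big(\alpha_e\,r_e\partial_{r_e}+\beta_e\,\partial_{w_e}\big).$$
For each set of $8$ vertices containing $e$, Cramer's rule expresses $\alpha_e$ and $\beta_e$ as meromorphic functions of $\tau$ and of the $w_{e'}$ with $e'$ in that set. As $g\geq 9$, for any $e'\neq e$ there is such a set not containing $e'$. So $\alpha_e$ and $\beta_e$ depend only on $(\tau,w_e)$.

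Fix a triangle and number its edges $1,2,3$. The field $\xi$ kills $r_1r_2r_3\Sigma(w_1,w_2,w_3)$. Hence it is tangent to the hypersurfaces $w_3=w_1+w_2+k+l\tau$, with $k,l\in\Z$, along which it is generically holomorphic. For general fixed $\tau$ this means that
$$\beta_3(w_1+w_2+k+l\tau)=\beta_1(w_1)+\beta_2(w_2)+l.$$
The case $k=l=0$ shows that $\beta_3$ is affine, and the case $(k,l)=(1,0)$ that it is constant. The case $(k,l)=(0,1)$ is then a contradiction.
\end{proof}

\section{The cubic form along divisors}\label{sectre}
In this section $g\geq 5$ and $h=g-1$, unless otherwise stated.

\subsection{The divisor $D$}
Let $(B,\Xi)\in\A_h^-$ with $\ell\neq0$, and choose linear coordinates $z=(z_0,y)$ with $z_0=\ell$. After multiplying $\theta$ by the exponential of a quadratic form we may assume that
\begin{equation}\label{gauge}
\theta=z_0+c(y)+(\text{terms of degree}\geq5).
\end{equation}
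For $b\in B\setminus\Xi$, let $L_k$ be the part of degree $k$ of the Taylor series of $z\mapsto\log\theta(b+z)$.

\begin{Definition}
We denote by $Q(b)\in R_2(c)$ the class of $L_{2|W}$, and by $[Q]:B\dashrightarrow\P(R_2(c))$ the induced rational map.
\end{Definition}

Replacing $y$ by $y+z_0v$ changes $L_{2|W}$ by $\partial_vc$. So $Q$ does not depend on the coordinates. It is an even morphism on $B\setminus \Xi$, and it varies algebraically with $(B,\Xi)$.

\begin{Lemma}\label{span}
Assume that $\Xi$ is irreducible. Then each nonzero linear form on $R_2(c)$, composed with $Q$, has a pole of order exactly two along $\Xi$. Moreover the forms $L_{3|W}$, as $b$ varies, span $\Sym^3W^*$.
\end{Lemma}
\begin{proof}
Let $0\neq p\in\Sym^kW$. Along $\Xi$, the function $\theta^k\,p(\partial)\log\theta$ is a nonzero multiple of $p(d\theta)$. This does not vanish identically, since the Gauss map of $\Xi$ is dominant \cite[Proposition 4.4.2]{BL}. Now take $k=2$ and $k=3$.
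\end{proof}

\begin{Proposition}\label{expansion}
Near a point $(0,\tau',b)$ with $\ell\neq0$ and $b\notin\Xi$, the cubic form of (\ref{FJ}) is equivalent to
$$c(y)+x^3+6s^2\,x\,L_{2|W}(y)+6s^3L_{3|W}(y)+O(s^4).$$
Here $s^3$ is $u$ times a unit, and the coefficients are holomorphic in $(s,\tau',b)$.
\end{Proposition}
\begin{proof}
The normalization (\ref{gauge}) preserves the shape of (\ref{FJ}), up to multiplying $u$ by a unit and adding to $t$ a linear form in $z$. Since $\theta$ is odd,
$$\theta(z\pm b)=\pm\theta(b)\exp(\pm L_1+L_2\pm L_3+\cdots).$$
Take $t+L_1$ as the new variable $t$, and define $s$ by $6s^3=2u\theta(b)$. The terms of (\ref{FJ}) of degree at most three are
$$z_0+6s^3t+c(y)+6s^3\big(t^3/6+tL_2+L_3\big)+O(s^{12}).$$
Set $t=x/s$. The tangent hyperplane becomes $z_0=-6s^2x+O(s^{11})$, and substituting in the cubic term gives the result.
\end{proof}

\subsection{The divisor $D'$}
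\begin{Proposition}\label{other}
The map $\gamma_g$ sends a general point of $D'$ to a smooth cubic which is not special.
\end{Proposition}
\begin{proof}
Set $p=b/2$. The zero locus of (\ref{FJ2}) is $t=\log\theta_0(p-z)-\log\theta_0(p+z)$. Hence the limit cubic is proportional to the cubic term of $\log\theta_0(p+z)$. The two properties are open in $(\tau',p)$, so we may check them separately. For diagonal $\tau'$ and general $p$ we get a Fermat cubic, which is smooth.

Now let $\tau'$ be general, and let $p_0$ be a general point of $\{\theta_0=0\}$. The Gauss map is \'etale at $p_0$. So in suitable linear coordinates $\theta_0(p_0+z)$ is a unit times $z_0+q(y)+O(|y|^3)$, where $q$ is a nondegenerate quadratic form in $h-1\geq 3$ variables. Take $p=p_0+(\eps^2,0)$ and replace $(z_0,y)$ by $(\eps^2z_0,\eps y)$. As $\eps\to0$ our cubic tends to the cubic term of $\log(1+z_0+q(y))$, which is $z_0^3/3-z_0q(y)$. Its derivative in the direction $(a,v)$ is
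$$az_0^2-aq(y)-z_0\,\partial_vq.$$
This has rank at least $h-1$ if $a\neq0$, and rank $2$ if $a=0$ and $v\neq0$.
\end{proof}

\begin{Corollary}\label{chars}
Two distinct odd theta characteristics on a general principally polarized abelian variety of dimension $g\geq5$ give inequivalent cubic forms.
\end{Corollary}
\begin{proof}
They define two maps to $\A_g^-$ from the moduli space with level $2$ structure. Choose a primitive vector on which their quadratic forms differ. The corresponding boundary divisor is sent onto $D$ by one map and onto $D'$ by the other. By Propositions \ref{expansion} and \ref{other}, the compositions with $\gamma_g$ take different values at its general point.
\end{proof}

\subsection{Hypersurfaces of $\A_g^-$}
We now use the divisor $D$ to control the cubic form in codimension one, by induction on $g$.

\begin{Lemma}\label{meet}
Let $Z\subset\A_g^-$ be a hypersurface. In the coordinates $(u,\tau',b)$, the closure of the preimage of $Z$ contains a hypersurface of $\{u=0\}=\HH_h\times\C^h$ which is not contained in $\{\theta(b)=0\}$.
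\end{Lemma}
\begin{proof}
Modulo torsion, the Picard group of the smooth moduli space with full level $6$ structure has rank one, and the Hodge line bundle is a nonzero element of it \cite{Pu}. Taking a norm, we see that $Z$ is the zero set of a modular form $F$ of weight $k>0$ for $\Gamma_g^-$. Write
$$F=u^m\big(\phi(\tau',b)+O(u)\big),\qquad \phi\neq0.$$
The closure of the preimage of $Z$ contains $\{u=\phi=0\}$. Assume that $\phi$ has no zeros outside $\{\theta(b)=0\}$.

The Jacobi forms $\phi$ and $\theta^m$ have the same index, so $|\phi/\theta^m|$ is periodic in $b$. For general $\tau'$ the divisor $\Xi$ is irreducible, hence either $\phi/\theta^m$ or its inverse is entire in $b$, and therefore constant. Thus $\phi=\psi(\tau')\theta^m$, where $\psi$ is a nowhere vanishing modular form of weight $k-m/2$, with a multiplier of finite order. By Koecher's principle $1/\psi$ is modular too. So $\psi$ is constant and $m=2k>0$.

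The transposition of the last two coordinates lies in $\Gamma_g^-$. Hence $F$, and with it $\phi$, is divisible by $e^{\pi i m\tau_{hh}}$. But $\theta^m$ has a nonzero limit as $\tau_{hh}\to i\infty$, a contradiction.
\end{proof}

\begin{Proposition}\label{nodiv}
Let $Z\subset\A_g^-$ be an irreducible hypersurface. The cubic form at a general point of $Z$ is semistable if $g\geq4$, and it is not special if $g\geq5$.
\end{Proposition}
\begin{proof}
Let $g=4$. By Theorem \ref{schottky} and Example \ref{jac}, at a general point of $Z$ either $S(c)\neq0$ or $c$ is a Fermat cubic. In both cases $c$ is semistable. A special ternary cubic is equivalent to $x^3+f(y,z)$, to $xy^2+f(y,z)$ or to $f(y,z)$, and has $S=0$. So in the first case $c$ is not special.

Let $g\geq5$, and let $Z'\subset\HH_h\times\C^h$ be an irreducible hypersurface given by Lemma \ref{meet}. Let $(B,\Xi,b)$ be a very general point of $Z'$, and $c$ the cubic form of $(B,\Xi)$. Either $(B,\Xi)$ is very general in $\A_h^-$, or $Z'$ is the preimage of a hypersurface of $\HH_h$. In both cases $\ell\neq0$ and $\Xi$ is irreducible, as these conditions fail in codimension at least two. By induction $c$ is semistable, hence so is $c+x^3$. By Proposition \ref{expansion}, the nearby points of $Z$ have semistable cubic forms.

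Assume that the cubic forms along $Z$ are special. Then Lemma \ref{special} applies to a sequence of points of $Z$ tending to $(B,\Xi,b)$, with $q=6L_{2|W}$.

If $Z'$ is the preimage of a hypersurface, then by induction either $c$ is not special, or $h=4$ and $c$ is a Fermat cubic. By parts (2) and (3) of that lemma, a nonzero linear form in $Q$ vanishes at a general point of $B$. This contradicts Lemma \ref{span}.

If $(B,\Xi)$ is very general, then $c$ is not special, and $Q$ vanishes on a divisor of $B$ different from $\Xi$. By Lemma \ref{span}, the components of $\theta^2Q$ span a subsystem of $|2\Xi|$ of positive dimension with a fixed component. As $NS(B)=\Z\,\Xi$, its moving part is numerically equivalent to $\Xi$ or to $0$. Such a divisor does not move, a contradiction.
\end{proof}

\section{Kummer varieties and the Torelli theorem}\label{secquattro}
By Proposition \ref{expansion}, the map $\gamma_g$ forgets the point $b$ along $D$. We will recover $\pm b$ from $[Q(b)]$, first for hyperelliptic Jacobians and then in general.

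\subsection{The hyperelliptic case}
\begin{Lemma}\label{hyper}
For $h\geq8$ there exists $(B,\Xi)\in\A_h^-$, with smooth cubic form, such that $[Q]$ maps $B/\pm1$ birationally onto its image.
\end{Lemma}
\begin{proof}
Let $n=h-1$, fix distinct $x_1,\dots,x_n\in\C$, and set $P=\prod(x-x_j)$. Let $f$ be a square-free polynomial of degree $2h+2$ divisible by $P$. Let $\pi:C\to\P^1$ be the double cover branched at its roots, and $p_j$ the point over $x_j$. Then $\kappa=\OO_C(\sum p_j)$ is as in Example \ref{jac}. Let $(B,\Xi)$ be the corresponding pair, and use the basis of $W$ given there. The components of $Q$ are
$$Q_{jk}=\partial_j\partial_k\log\theta,\qquad j<k,$$
with $\theta$ as in (\ref{gauge}).

Let $\eta=p_j-p_k\in B[2]$, let $\Xi_\eta$ be the translate of $\Xi$ by $\eta$, and let $G_{jk}$ be a function with divisor $2\Xi_\eta-2\Xi$. By \cite[Corollary 2.12]{Fa}, $Q_{jk}(b)$ is a linear combination of $1$ and $\theta(b+\eta)\theta(b-\eta)/\theta(b)^2$, that is of $1$ and $G_{jk}$. Let $b$ tend to $0$ along a line not contained in $W$. Then $Q_{jk}\to0$ by (\ref{gauge}). Also $G_{jk}\to0$, because $h^0(\kappa\otimes\eta)=2$ and so $\Xi_\eta$ is singular at $0$. Hence $Q_{jk}$ is a multiple of $G_{jk}$, and it is nonzero by Lemma \ref{span}.

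For $b\notin\Xi$ and $L=\kappa\otimes b$, the bundle $\pi_*L\otimes\OO_{\P^1}(1)$ is trivial. Multiplication by $\sqrt f$ gives a matrix $M(x)\in\mathfrak{sl}_2[x]$ of degree at most $n+2$, with $\det M=-f$. This identifies $B\setminus\Xi$ with the set of conjugacy classes of such matrices \cite[Section 1]{Be2}, and $-b$ corresponds to $-M$. Write $\langle X,Y\rangle=\tr(XY)$. The matrix $M(x_j)$ is nonzero and nilpotent, and its kernel consists of the sections of $L\otimes\pi^*\OO(1)$ vanishing at $p_j$. So, up to a unit, $\langle M(x_j),M(x_k)\rangle$ is the square of the determinant of the evaluation of these sections at $p_j+p_k$. This determinant defines $\Xi_\eta$. We conclude that there are nonzero constants $\lambda_{jk}$ with
\begin{equation}\label{gram}
Q_{jk}=\lambda_{jk}\langle M(x_j),M(x_k)\rangle.
\end{equation}

Now we let $f$ vary. Let $V$ be the variety of all $M\in\mathfrak{sl}_2[x]$ of degree at most $n+2$ such that each $M(x_j)$ is nilpotent. It is irreducible of dimension $2n+9$. For general $M\in V$ the polynomial $f=-\det M$ is as above, and the $M(x_j)$ span $\mathfrak{sl}_2$. Let $M'$ have the same determinant and the same image under $[Q]$. By (\ref{gram}) the Gram matrices of the $M(x_j)$ and of the $M'(x_j)$ are proportional. Since $O(\mathfrak{sl}_2)=\{\pm1\}\times PGL_2$, after conjugating $M'$ we have
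$$M'=\lambda M+PN,\qquad\lambda\in\C^*,\quad N\in\mathfrak{sl}_2[x],\quad\deg N\leq2.$$
The equality of the determinants reads
\begin{equation}\label{dets}
(\lambda^2-1)\langle M,M\rangle+2\lambda P\langle M,N\rangle+P^2\langle N,N\rangle=0.
\end{equation}
It is enough to show that for general $M\in V$ this forces $\lambda=\pm1$ and $N=0$. We count the parameters of the other solutions $(\lambda,N,M)$.

Let $\lambda^2\neq1$. By (\ref{dets}), the determinant of $M+\frac{\lambda}{\lambda^2-1}PN$ depends only on $(\lambda,N)$. The matrices $\left(\begin{smallmatrix}\alpha&\beta\\ \delta&-\alpha\end{smallmatrix}\right)$ of degree at most $n+2$ with given $\alpha^2+\beta\delta=F$ depend on at most $n+4$ parameters. Indeed, for each $\alpha$ with $\alpha^2\neq F$ the pair $(\beta,\delta)$ depends on at most one parameter, while $\alpha^2=F$ implies $\beta\delta=0$. So we get at most $10+n+4$ parameters.

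Let $\lambda^2=1$ and $N\neq0$, so that $2\lambda\langle M,N\rangle=-P\langle N,N\rangle$. If $N$ vanishes at exactly $k$ of the $x_j$, it depends on $9-3k$ parameters. At each of the other $x_j$, the nilpotent matrix $M(x_j)$ is orthogonal to $N(x_j)\neq0$, and so depends on one parameter. Thus the values $M(x_j)$ depend on at most $n+k$ parameters. They determine $M$ up to adding $PN'$ with $\deg N'\leq2$ and $\langle N',N\rangle=0$. The map $N'\mapsto\langle N',N\rangle$ has rank at least $3$, so $N'$ depends on at most $6$ parameters. In all we get at most $n+15$ parameters.

As $n\geq7$, both numbers are smaller than $\dim V=2n+9$.
\end{proof}

\subsection{The general case}
Recall that for $h\geq3$ the Kummer variety $B/\pm1$ has terminal singularities and torsion canonical class. In particular it is not uniruled.

\begin{Proposition}\label{kummer}
For $h\geq8$ and general $(B,\Xi)\in\A_h^-$, the map $[Q]$ sends $B/\pm1$ birationally onto its image.
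\end{Proposition}
\begin{proof}
Take a family $\mathcal B\to G$ over a smooth irreducible curve, which contains a general pair and has over $0\in G$ the pair of Lemma \ref{hyper}. Trivializing $R_2(c)$ near $0$, we get a map $\mathcal B\dashrightarrow G\times\P^N$. It is defined and generically finite on the fiber $B_0$, hence generically finite onto its image. Let $K\subset\C(\mathcal B)$ be the function field of the image, $\fv$ the valuation defined by $B_0$, and $\fw$ its restriction to $K$.

The residue field of $\fw$ contains $\C(B_0/\pm1)$. So $\fw$ is not uniruled, and $f(\fv/\fw)\leq2$. Also $e(\fv/\fw)=1$, since $\C(G)\subset K$. By Abhyankar's lemma, every extension of $\fw$ is defined by a divisor of $\mathcal B$ lying over $0$, and the only such divisor is $B_0$. By (\ref{ef}) we get $[\C(\mathcal B):K]\leq2$. As $Q$ is even, this proves the statement.
\end{proof}

\begin{Proposition}\label{boundarytorelli}
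For $h\geq9$, the rational map on $\KK_h$ which sends $(B,\Xi,\pm b)$ to the equivalence class of the pair $(c,[Q(b)])$ is birational onto its image.
\end{Proposition}
\begin{proof}
Let $(B,\Xi)$ be very general. By Theorem \ref{finite}, only finitely many pairs $(B',\Xi')$ have an equivalent cubic form, and they are general too. By Corollary \ref{general} the equivalence is unique up to a scalar. So, by Proposition \ref{kummer}, each of these pairs gives a birational model of its Kummer variety in $\P(R_2(c))$. It suffices to show that, if the models of $(B,\Xi)$ and $(B',\Xi')$ coincide, then the two pairs are isomorphic.

In this case $B/\pm1$ and $B'/\pm1$ are birational. Being terminal with torsion canonical class, they are isomorphic in codimension one. The fundamental group of the smooth locus of $B/\pm1$ is $H_1(B,\Z)\rtimes\{\pm1\}$, and $H_1(B,\Z)$ is generated by its elements of infinite order. Hence the birational map lifts to the double covers, and $B\cong B'$. Since $NS(B)=\Z\,\Xi$, the polarizations agree. By Corollary \ref{chars} the theta characteristics agree as well.
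\end{proof}

\subsection{The degree of $\gamma_g$}
Let $g\geq10$ and $h=g-1$. Let $L=\C(\A_g^-)$, and let $K\subset L$ be the function field of the image of $\gamma_g$. The extension is finite by Theorem \ref{finite}. We denote by $\fv$ the valuation of $L$ defined by $D$, and by $\fw$ its restriction to $K$.

\begin{Proposition}\label{efone}
We have $e(\fv/\fw)=f(\fv/\fw)=1$.
\end{Proposition}
\begin{proof}
Let $(B,\Xi,\pm b)$ be a general point of $D$, let $c$ be the cubic form of $(B,\Xi)$, and set $c_0=c+x^3$. By Corollary \ref{general}, $\partial_x$ is the only direction in which $c_0$ has a derivative of rank one. So $\Aut(c_0)=\Aut(c)\times\mu_3$, and modulo scalars this is the group $\mu_3$ acting on $x$. We have $R_3(c_0)=R_3(c)\oplus xR_2(c)$. By Section \ref{cubics}, near $[c_0]$ the space $\CC_{g-1}$ is isomorphic to
$$R_3(c)\times\big(R_2(c)/\mu_3\big),$$
and the locus of cyclic cubics is $R_3(c)\times\{0\}$. Keep $(B,\Xi,b)$ fixed and let $u\to0$. By Proposition \ref{expansion}, the image of this arc is
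\begin{equation}\label{arc}
\big(6s^3\overline{L}_3+O(s^4),\ 6s^2Q(b)+O(s^4)\big),
\end{equation}
where $\overline L_3$ is the class of $L_{3|W}$ in $R_3(c)$.

Blow up the closure of the locus of cyclic cubics. The fiber of the blow-up over $[c_0]$ is $\P(R_2(c))$. The lift of $\gamma_g$ is defined at a general point of $D$, and by (\ref{arc}) its value there is $(c,[Q(b)])$. By Proposition \ref{boundarytorelli} it maps $D$ birationally onto its image. Hence $f(\fv/\fw)=1$.

Since $h\geq9$ we have $\binom{h+1}2<\binom{h-1}3$. So $\gamma_g(D)$ is a proper subvariety of the locus of cyclic cubics, and it is smooth at its general point $[c_0]$. Choose a regular function $F$ on $\CC_{g-1}$ near $[c_0]$, vanishing on $\gamma_g(D)$, whose restriction to $R_3(c)\times\{0\}$ has differential $dF\neq0$ at the origin. By $\mu_3$-invariance, $F$ has no linear term in $R_2(c)$. So along the arc (\ref{arc})
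$$F=6s^3\,dF(\overline L_3)+O(s^4).$$
The function $F$ does not depend on $b$, and by Lemma \ref{span} we have $dF(\overline L_3)\neq0$ for general $b$. As $s^3$ is $u$ times a unit, $\gamma_g^*F\in K$ vanishes to order exactly one along $D$. Hence $e(\fv/\fw)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
By Proposition \ref{efone} and (\ref{ef}), it remains to show that $\fv$ is the only extension of $\fw$ to $L$.

The residue field of $\fw$ is $\C(\KK_h)$. The variety $\A_h^-$ is of general type, since it is finite over $\A_h$ and $h\geq7$ \cite{Mu}. The general fiber of $\KK_h\to\A_h^-$ is not uniruled. Therefore $\fw$ is not uniruled. By Lemma \ref{nonuni}, any other extension of $\fw$ is defined by a divisor $Z$ which is either $D'$ or a hypersurface of $\A_g^-$.

By Propositions \ref{other} and \ref{nodiv}, the value of $\gamma_g$ at a general point of $Z$ is the class of a semistable cubic which is not special. On the other hand the closure of $\gamma_g(Z)$ is the center of $\fw$, which is the closure of $\gamma_g(D)$. Its general point is the class of a smooth cyclic cubic. Such a cubic is stable, so every semistable cubic in the same class is equivalent to it, and is special. This contradiction shows that $K=L$.
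\end{proof}

\begin{Remark}
The hypothesis $g\geq10$ enters through Propositions \ref{boundarytorelli} and \ref{efone}, where we use that $\gamma_{g-1}$ is generically finite and not dominant. For $g=9$ the general fiber of $\gamma_{8}$ is a curve. So $\P(R_2(c))$ contains a one-parameter family of Kummer varieties, and our argument does not show that a general point of their union lies on only one of them.
\end{Remark}

\end{document}
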